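\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of the Bukh--Cox bound\\ on nearly orthogonal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\maketitle

\begin{abstract}
How small can the inner products among $d+k$ unit vectors in $\R^d$ or $\C^d$ be? Bukh and Cox proved a lower bound that is attained exactly when $\R^k$ or $\C^k$ contains a system of equiangular lines meeting Gerzon's bound, and the number of these lines divides $d+k$. We give a short proof of their theorem, including the case of equality, for both fields at once and for matrices that need not be Hermitian. The tool is an extension of Gerzon's bound to arbitrary vectors, proved by counting the positive eigenvalues of one matrix. Unlike the earlier proofs, the argument never normalizes the vectors, and it needs no estimates on their lengths.
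\end{abstract}

\section{Introduction}
How far from orthogonal must $d+k$ lines in a space of dimension $d$ be? Welch's bound~\cite{Welch} gives the classical answer, but Bukh and Cox~\cite{BC} showed that it can be improved when $k\geq 2$ is fixed and $d$ is large. The purpose of this paper is to simplify the proof of their result.

Let $\bh$ be either $\R$ or $\C$. For a square matrix $A$, write $\off(A):=\max_{i\neq j}|A_{ij}|$. Let $\off_\bh(d,k)$ be the least value of $\off(A)$ among matrices $A\in\bh^{(d+k)\times(d+k)}$ with unit diagonal and rank at most~$d$.\footnote{In \cite{BC} the rank is exactly $d$. The matrices constructed for Theorem~\ref{thm:tight} have rank exactly $d$, so all the theorems hold under either convention.} Let $\theta_\bh(d,k)$ be the least value among those that are also Hermitian and positive semidefinite, that is, among Gram matrices of $d+k$ unit vectors in $\bh^d$. Thus $\off_\bh(d,k)\leq\theta_\bh(d,k)$.

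\begin{defn}
Unit vectors $x_1,\dots,x_m\in\bh^k$ form a \emph{system of $m$ equiangular lines} if $|\langle x_i,x_j\rangle|$ takes the same value $\gamma<1$ for all $i\neq j$.
\end{defn}

Throughout, $N$ denotes the real dimension of the space of Hermitian $k\times k$ matrices over $\bh$. So $N=\binom{k+1}{2}$ if $\bh=\R$, and $N=k^2$ if $\bh=\C$. Gerzon's bound (see~\cite{LS}) says that $\bh^k$ contains at most $N$ equiangular lines. We also put
\[
\alpha:=\frac{(k-1)\sqrt{k+2}+2}{k(k+1)}\quad\text{if }\bh=\R,\qquad
\alpha:=\frac{(k-1)\sqrt{k+1}+1}{k^2}\quad\text{if }\bh=\C.
\]
Here is the main theorem of Bukh and Cox, which we prove in Section~\ref{sec:lower}.

\begin{theorem}[{\cite[Theorem 2]{BC}}]\label{thm:main}
For $\bh\in\{\R,\C\}$ and all integers $d,k\geq 1$,
\[
\off_\bh(d,k)\geq\frac{1}{\alpha(d+k)-1}.
\]
Equality is possible only if $\bh^k$ contains a system of $N$ equiangular lines and $d\equiv-k\pmod N$.
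\end{theorem}

They also showed that these two conditions suffice.

\begin{theorem}[{\cite[Theorem 3]{BC}}]\label{thm:tight}
Suppose that $\bh^k$ contains a system of $N$ equiangular lines and that $d\equiv-k\pmod N$. Then $\off_\bh(d,k)=\theta_\bh(d,k)=1/(\alpha(d+k)-1)$.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is to bound $\sum_{i,j}|\langle x_i,x_j\rangle|$ for a \emph{tight frame} in $\bh^k$, that is, for vectors such that $\sum_i x_ix_i^*$ is a positive multiple of $I_k$. Bukh and Cox did this with a rank argument for isotropic measures. Der\k{e}gowska--Lewandowska~\cite{DL} streamlined that argument and applied it to projection constants, and Kobos~\cite{Kobos} analyzed the case of equality in that setting. Magsino--Mixon--Parshall~\cite{MMP} and Glazyrin~\cite{Glazyrin} found proofs by linear programming. Recently, Sivashankar--Tang--Wakhare~\cite{STW} gave a proof of this type over $\R$ by repairing an argument of K\"onig and Tomczak-Jaegermann~\cite{KT}, and Der\k{e}gowska--Lewandowska~\cite{DL2} gave another through a recursive Sidelnikov--Welch inequality.

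All of these proofs split each vector into its length and its direction. This brings in the sums
\begin{equation}\label{eqn:old}
\sum_i\norm{x_i}\qquad\text{and}\qquad\sum_{i,j}\frac{|\langle x_i,x_j\rangle|^2}{\norm{x_i}\norm{x_j}},
\end{equation}
whose values are not determined by tightness. One must therefore deal with zero vectors, estimate these sums, and check the signs of the coefficients with which they occur. In addition, each proof needs either a positivity result for a quartic kernel on the sphere \cite{DL2,Glazyrin,MMP,STW}, or a computation showing that a certain rank-one correction does not raise the rank \cite{BC,DL}.

We replace all of these steps by the following inequality, which assumes nothing about the vectors. Here $\norm{B}_F:=(\sum_{i,j}|B_{ij}|^2)^{1/2}$.

\begin{lemma}\label{lem:key}
Let $x_1,\dots,x_n\in\bh^k$ and $c>0$, and define $B\in\R^{n\times n}$ by $B_{ij}:=|\langle x_i,x_j\rangle|-c$. Then
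\[
\tr B\leq\sqrt{N}\,\norm{B}_F.
\]
If equality holds and $\tr B>0$, then
\begin{enumerate}[label=(\alph*)]
\item $B_{ij}=0$ unless $x_j=\omega x_i$ for a scalar $\omega$ with $|\omega|=1$, and
\item every nonzero eigenvalue of $B$ equals $(\tr B)/N$.
\end{enumerate}
\end{lemma}

For $n$ equiangular lines with $\gamma=c$ we have $B=(1-c)I_n$, and the lemma is Gerzon's bound $n\leq N$. For a tight frame, both $\sum_i\norm{x_i}^2$ and $\sum_{i,j}|\langle x_i,x_j\rangle|^2$ are known exactly, so the only unknown in the lemma is the sum that we wish to bound.

The proof of the lemma uses Gerzon's map $x\mapsto xx^*$, and it borrows from \cite{BC} the idea of passing to a difference of squares and comparing a trace with a Frobenius norm. What is new, to our knowledge, is to subtract a constant from $|\langle x_i,x_j\rangle|$, where \cite{BC} subtracts a multiple of $\norm{x_i}\norm{x_j}$. This is made possible by scaling with $\sqrt{\norm{x_i}^2+c}$, together with the standard device of counting positive eigenvalues in place of rank.

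For completeness, Section~\ref{sec:upper} proves Theorem~\ref{thm:tight} and the last of the principal results of \cite{BC}, which shows that Theorem~\ref{thm:main} is nearly sharp for all large $k$.

\begin{theorem}[{\cite[Theorem 6]{BC}}]\label{thm:asym}
Let $\bh\in\{\R,\C\}$ and $\epsilon>0$. If $k\geq k_0(\epsilon)$ is fixed and $d\to\infty$, then
\[
\theta_\bh(d,k)\leq\bigl(1+o(1)\bigr)\frac{(1+\epsilon)\sqrt{k}}{d}.
\]
\end{theorem}

Over $\R$, the original proof relies on Wilson's existence theorem for Steiner systems. We observe that projective planes are enough.

\section{Lower bounds}\label{sec:lower}

\paragraph{Gerzon's bound for arbitrary vectors.} We give the Hermitian $k\times k$ matrices the real inner product $\tr(XY)$. The inner product of $xx^*$ and $yy^*$ is then $|\langle x,y\rangle|^2$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $w_i:=\sqrt{\norm{x_i}^2+c}$, and define a real symmetric matrix $M$ by
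\[
M_{ij}:=\frac{|\langle x_i,x_j\rangle|^2-c^2}{w_iw_j}=B_{ij}\cdot\frac{|\langle x_i,x_j\rangle|+c}{w_iw_j}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eqn:cs}
|\langle x_i,x_j\rangle|+c\leq\norm{x_i}\norm{x_j}+c\leq w_iw_j,
\end{equation}
with equality when $i=j$. Hence $\tr M=\tr B$ and $\norm{M}_F\leq\norm{B}_F$.

Let $\Gamma$ be the Gram matrix of the Hermitian matrices $x_ix_i^*/w_i$; it has rank at most $N$. We have $M=\Gamma-uu^T$, where $u_i=c/w_i$. So the quadratic form of $M$ is nonpositive on $\ker\Gamma$, and $M$ has at most $N$ positive eigenvalues. Calling them $\mu_1,\dots,\mu_r$, we obtain
\begin{equation}\label{eqn:chain}
\tr B=\tr M\leq\mu_1+\dots+\mu_r\leq\sqrt{N}\,\norm{M}_F\leq\sqrt{N}\,\norm{B}_F.
\end{equation}

Now suppose that equality holds throughout \eqref{eqn:chain} and that $\tr B>0$. By the last step, both inequalities in \eqref{eqn:cs} are equalities whenever $B_{ij}\neq0$. In that case $x_i$ and $x_j$ are linearly dependent and have the same length, which is (a). It also follows that $M=B$. The other two steps show that $M$ has no negative eigenvalue, that $r=N$, and that $\mu_1=\dots=\mu_N$. This gives (b).
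\end{proof}

\paragraph{From the kernel to the bound.} Put $\beta:=1/\sqrt{k+2}$ if $\bh=\R$, and $\beta:=1/\sqrt{k+1}$ if $\bh=\C$. Substitution shows that, over either field,
\begin{equation}\label{eqn:const}
\frac1k=\beta^2+\frac{1-\beta^2}{N}\qquad\text{and}\qquad\alpha=\beta+\frac{1-\beta}{N}.
\end{equation}
The first step below, which leads to \eqref{eqn:row}, is the duality of Bukh and Cox in the form given to it in \cite{MMP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n:=d+k$, let $A\in\bh^{n\times n}$ have unit diagonal and rank at most $d$, and put $\eta:=\off(A)$. Let $G$ be $n/k$ times the orthogonal projection onto a $k$-dimensional subspace of $\ker A$. Being positive semidefinite of rank $k$, it is the Gram matrix of some $x_1,\dots,x_n\in\bh^k$. Moreover, $\tr G=n$ and $\norm{G}_F^2=n^2/k$.

From $(AG)_{ii}=0$ we get $G_{ii}\leq\eta\sum_{j\neq i}|G_{ij}|$. In particular $\eta>0$, and
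\begin{equation}\label{eqn:row}
(1+1/\eta)\,G_{ii}\leq\sum_j|G_{ij}|\qquad\text{for every }i.
\end{equation}
Summing over $i$ gives $(1+1/\eta)n\leq S$, where $S:=\sum_{i,j}|G_{ij}|$.

Apply Lemma~\ref{lem:key} with $c=\beta$. Since $\tr B=(1-\beta)n>0$, we may square it:
\[
\frac{(1-\beta)^2n^2}{N}\leq\sum_{i,j}\bigl(|G_{ij}|-\beta\bigr)^2=\frac{n^2}{k}-2\beta S+\beta^2n^2.
\]
By \eqref{eqn:const} we have $\frac1k+\beta^2-\frac{(1-\beta)^2}{N}=2\beta\alpha$, so this says precisely that $S\leq\alpha n^2$. Therefore $1+1/\eta\leq\alpha n$, which is the desired bound.

\medskip
Suppose now that $1+1/\eta=\alpha n$. If $k=1$, then $N=1$ and there is nothing to prove. So assume that $k\geq2$, whence $\alpha<1$. Equality holds in Lemma~\ref{lem:key}, and in \eqref{eqn:row} for every $i$.

Put $i$ and $j$ in the same class if $x_j=\omega x_i$ with $|\omega|=1$. By (a), the matrix $B$ is block diagonal, with one constant block for each class. Let $b$ be the size of the class of $i$. Computing the $i$th row sum of $B$ from its block, and again from \eqref{eqn:row}, we find
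\begin{equation}\label{eqn:block}
b\,(G_{ii}-\beta)=n\,(\alpha G_{ii}-\beta).
\end{equation}
The two sides cannot both vanish, because $\alpha<1$. The row sum of a constant block is one of its eigenvalues, so by (b) both sides of \eqref{eqn:block} equal $(1-\beta)n/N=n(\alpha-\beta)$. The right side now gives $G_{ii}=1$, and then the left side gives $b=n/N$.

Thus $N$ divides $d+k$, and there are exactly $N$ classes. Choosing one vector from each, we get $N$ unit vectors whose pairwise inner products have modulus $\beta$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Both remaining theorems come from the following construction of Bukh and Cox~\cite[Section~3]{BC}, which we state in terms of frames.

\begin{lemma}\label{lem:const}
Let $0<\gamma<1$, and let $x_1,\dots,x_m\in\bh^k$ be unit vectors with $\sum_ix_ix_i^*=\frac mkI_k$ and $|\langle x_i,x_j\rangle|\leq\gamma$ for $i\neq j$. If $d\geq1$ and $m$ divides $d+k$, then
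\[
\theta_\bh(d,k)\leq\frac{1}{a(d+k)-1},\qquad\text{where }a:=\frac1m\Bigl(1+\frac{m/k-1}{\gamma}\Bigr).
\]
\end{lemma}
\begin{proof}
Write $n:=d+k=mb$. As $m\geq k$ and $\gamma<1$, we have $a\geq1/k$, and so $an>1$. The Gram matrix $G$ of the $x_i$ has the eigenvalue $m/k$ with multiplicity $k$, and its other eigenvalues are $0$. Hence $C:=I_m+(G-I_m)/\gamma$ has the eigenvalue $am$ with multiplicity $k$, and its other eigenvalues are negative. Also, $C$ has unit diagonal and entries of modulus at most $1$. With $J_b$ denoting the $b\times b$ matrix of ones, it follows that
\[
A:=\frac{an\,I_n-C\otimes J_b}{an-1}
\]
is positive semidefinite of rank $d$, has unit diagonal, and satisfies $\off(A)\leq1/(an-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $x_1,\dots,x_N$ be equiangular with common value $\gamma$; if $N=1$, take $\gamma=\beta$. We recall the standard proof that these vectors form a tight frame. The matrices $x_jx_j^*$ have the nonsingular Gram matrix $(1-\gamma^2)I_N+\gamma^2J_N$, so they span the Hermitian matrices. Each of them is orthogonal to
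\[
\sum_ix_ix_i^*-\bigl(1+(N-1)\gamma^2\bigr)I_k,
\]
which therefore vanishes. Taking the trace gives $1+(N-1)\gamma^2=N/k$, so $\gamma=\beta$ by \eqref{eqn:const}. Lemma~\ref{lem:const} now applies with $m=N$ and $a=(1+(N-1)\beta)/N=\alpha$, and its bound matches Theorem~\ref{thm:main}.
\end{proof}

For Theorem~\ref{thm:asym} we place a Hadamard matrix on each line of a projective plane. Frames of this kind appear in the work of Bryant and \'O~Cath\'ain~\cite{BO}, and they are close relatives of the Steiner frames of Fickus--Mixon--Tremain~\cite{FMT} used in \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Since $\theta_\C\leq\theta_\R$, we may take $\bh=\R$. By the prime number theorem for arithmetic progressions~\cite{Davenport}, for $k\geq k_0(\epsilon)$ there is a prime $p\equiv3\pmod4$ with $\sqrt k\leq p\leq(1+\epsilon)\sqrt k$. For such a prime, Paley~\cite{Paley} constructed an orthogonal matrix of order $p+1$ with all entries $\pm1/\sqrt{p+1}$.

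Index the coordinates of $\R^K$ by the $K:=p^2+p+1$ points of the projective plane over $\mathbb{F}_p$. On the $p+1$ coordinates of each of the $K$ lines, place the rows of Paley's matrix. This yields $m:=(p+1)K$ unit vectors $x_i$. Every point is on $p+1$ lines, so $\sum_ix_ix_i^*=(p+1)I_K$. Distinct vectors from the same line are orthogonal, and distinct lines share one point, so $|\langle x_i,x_j\rangle|\leq1/(p+1)$ for $i\neq j$. Thus Lemma~\ref{lem:const} applies in $\R^K$ with $a=(1+p(p+1))/m=1/(p+1)$.

Given $d>m$, choose $d'$ with $d-m<d'\leq d$ and $m\mid d'+K$. Starting from $d'+K$ unit vectors in $\R^{d'}$, we may add $d-d'$ orthonormal vectors in new coordinates and then discard $K-k$ vectors. Hence
\[
\theta_\R(d,k)\leq\theta_\R(d',K)\leq\frac{p+1}{d'+p^2}\leq\frac{(1+\epsilon)\sqrt k+1}{d-m}.
\]
The numerator is at most $(1+2\epsilon)\sqrt k$ once $k\geq\epsilon^{-2}$, and $m$ does not depend on $d$. Replacing $\epsilon$ by $\epsilon/2$ completes the proof.
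\end{proof}

\section{Concluding remarks and open problems}
\begin{itemize}[leftmargin=*]
\item Lemma~\ref{lem:key} has a weighted form. Given $t_1,\dots,t_n>0$, replace $c$ by $ct_it_j$ in the $(i,j)$ entry, and take $w_i^2=\norm{x_i}^2+ct_i^2$ and $u_i=ct_i^2/w_i$. The proof of the inequality is unchanged. Apply it with $c=\beta$ and $\sum_it_i^2=1$ to the Gram matrix $P/k$, where $P$ is an orthogonal projection of rank $k$. The computation of Section~\ref{sec:lower} then gives
\[
\sum_{i,j}t_it_j|P_{ij}|\leq k\alpha.
\]
By a formula of Chalmers and Lewicki (see \cite[Theorem~1.1]{DL}), the supremum of the left side over $n$, $t$ and $P$ is the maximal absolute projection constant in dimension $k$. So we also recover the bound on this constant that was stated in \cite{KT} and proved in \cite{DL}. For $\bh=\R$ and $k=2$ it is the bound $4/3$ conjectured by Gr\"unbaum.

\item Bukh and Cox asked for a better dependence of $k_0$ on $\epsilon$ in the real case of Theorem~\ref{thm:asym}. In the proof above, $k_0$ is controlled by the gaps between primes $p\equiv3\pmod4$. There is a $\delta>0$ such that $[x,x+x^{1-\delta}]$ contains such a prime for all large $x$ (see \cite{BHP}), so $k_0$ may be taken polynomial in $1/\epsilon$.

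\item When $\R^k$ has no system of $N$ equiangular lines, the steps in \eqref{eqn:chain} and \eqref{eqn:row} cannot all be tight. For even $k\geq4$ with $k+2$ not a square, a very small explicit improvement of the inequality $S\leq\alpha n^2$ is proved in \cite{STW}. Does a stability version of Lemma~\ref{lem:key} lower the constant $\alpha$ by an inverse polynomial in $k$ in these dimensions?
\end{itemize}

\end{document}
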